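\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How much does a collapsing Nambu-Goto wall radiate?\\
{\normalsize -- The complete nonlinear history of a cylindrical wall --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-gravitating cylindrical Nambu-Goto wall is followed from its
initial surface to the end of its life, with the full reaction of its
Einstein-Rosen waves. For all regular initial data with an open
exterior, the wall is proved to reach the axis in finite proper time.
It always emits a final burst whose luminosity diverges as
$(u_*-u)^{-1/3}$ in retarded time, and the burst ends on a null
curvature singularity extending to infinity. For a wall released from
rest with exterior Levi-Civita parameter $\kappa$, the total radiated
C-energy lies between $\kappa^2/(22G)$ and $5\kappa^2/G$ at every
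strength of gravity. For weak gravity the whole waveform converges to
that of the test wall. For strong gravity the energy is asymptotic to
$7\zeta(3)\kappa^2/(2\pi^2G)$, which exceeds the quadrupole estimate by
an unbounded factor.
\end{abstract}
\maketitle

\section{Introduction}

The gravitational radiation of domain walls is usually computed by
prescribing the motion of the wall and linearizing gravity
\cite{VEV,GleiserRoberts}. This procedure was called into question when
self-gravitating spherical walls were found to have no oscillations
independent of the gravitational waves around them \cite{KIF}. Ishibashi
and Tanaka later reconciled the two descriptions within linear
perturbation theory \cite{IshibashiTanaka}. A collapsing wall, however,
is not a small perturbation of a regular one: even a test wall becomes
singular in finite time (see Ref.~\cite{Cusps} for a recent study).

Cylindrical symmetry allows both collapse and radiation. Nakamura
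\cite{Nakamura}, following work with Ishihara \cite{NI}, showed that a
cylindrical wall between two static vacua requires a singular axis. He
then expanded the evolution of momentarily static regular data over an
infinitesimal time and found that Einstein-Rosen (ER) waves are emitted.
Extrapolating the first terms to the collapse time, he obtained for weak
gravity a luminosity of the order given by the quadrupole formula.

Other cylindrical shells have been followed further. Echeverria treated
a dust shell numerically, and analytically at late times, and found a
burst just before the singularity \cite{Echeverria}. Thick dust shells
\cite{NHKM} and shells of counter-rotating particles \cite{AT,NIK,GR}
have been studied numerically, perturbatively or by energy balance. We
know of no earlier proof that determines the whole evolution of a
radiating cylindrical wall, or of a controlled estimate of the energy it
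emits.

In this paper we supply both. Let $\sigma$ be the tension of the wall
and $\lambda=4\pi G\sigma$. We prove the following.

(i) Every regular initial data set with an open exterior has a unique
maximal development, in which the wall reaches the axis within an
explicit proper time. The initial velocity and the initial ER waves may
be arbitrarily large.

(ii) Every such wall radiates. Its luminosity at infinity diverges as
$(u_*-u)^{-1/3}$ with a strictly positive coefficient, where $u_*$ is
the retarded time of the collapse. The null surface $u=u_*$ is a
curvature singularity.

(iii) For the momentarily static data of Ref.~\cite{Nakamura}, with any
allowed radius $0<R_0<1/(2\lambda)$, the total radiated C-energy $E$
obeys
\begin{equation}
\frac1{22}\le\frac{GE}{\kappa^2}\le5,\qquad
\kappa=\frac{\lambda R_0}{1-2\lambda R_0}.
\label{main}
\end{equation}
The ratio $GE/\kappa^2$ tends to its test wall value as $\kappa\to0$,
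and to $7\zeta(3)/(2\pi^2)$ as $\kappa\to\infty$.

The main step is to write the junction conditions as two Riccati
equations in which the waves enter with a definite sign. We combine
these with two standard tools: the monotonicity of Thorne's C-energy
\cite{Thorne}, which also underlies global existence in cylindrical
vacuum \cite{BCM}, and Abel's inversion of the Poisson formula.

Section~\ref{sec:basic} sets up the equations.
Sections~\ref{sec:collapse}, \ref{sec:burst} and \ref{sec:energy}
establish (i), (ii) and (iii), and Sec.~\ref{sec:summary} discusses
them. The appendices treat local existence, propagation to infinity and
the test wall limit. The speed of light is one and the signature is
$(-+++)$. We write $A\simeq B$ if $A/B\to1$. The letter $C$ denotes
positive constants, and $\Gamma$ and $B(\cdot,\cdot)$ are Euler's
functions.

\section{Cylindrical spacetime and junction conditions}
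\label{sec:basic}

The wall separates a vacuum interior ${\cal M}_-$, which contains the
axis, from a vacuum exterior ${\cal M}_+$, which extends to $r=\infty$.
In each region
\begin{equation}
ds^2=e^{2(\gamma-\psi)}(-dt^2+dr^2)+e^{2\psi}dz^2+r^2e^{-2\psi}d\phi^2 .
\end{equation}
Each region has its own $t$. Put $U=(t-r)/2$ and $V=(t+r)/2$, so that
$r=V-U$. In terms of $P=\sqrt r\,\partial_V\psi$ and
$Q=\sqrt r\,\partial_U\psi$, the vacuum equations are
\begin{gather}
\partial_UP=-\frac{Q}{2r},\qquad \partial_VQ=\frac{P}{2r},\label{wave}\\
d\gamma=P^2dV-Q^2dU.\label{dgamma}
\end{gather}
The C-energy is $\gamma/(4G)$. With $u=2U$ and
$N(U)=\lim_{V\to\infty}Q(U,V)$, the luminosity at infinity and the
radiated energy, per unit length in $z$, are
\begin{equation}
L=\frac{N^2}{8G},\qquad E=\int L\,du=\frac1{4G}\int N^2dU .
\label{lum}
\end{equation}

On a regular axis $\gamma=0$. Hence $\gamma\ge0$ in ${\cal M}_-$. The
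interior field is determined by its axis value $f(s)=\psi|_{U=V=s}$
through the Poisson formula:
\begin{equation}
\psi=\frac1\pi\int_U^V\frac{f(s)\,ds}{\sqrt{(V-s)(s-U)}},\qquad
Q=\frac1{\pi\sqrt r}\int_U^Vf'(s)\sqrt{\frac{V-s}{s-U}}\,ds .
\label{poisson}
\end{equation}
The formula for $P$ has the reciprocal square root. Conversely, let
$k(V)=\sqrt r\,P$ on an outgoing ray $U=U_0$. Abel inversion gives
\begin{equation}
\sqrt{s-U_0}\,f'(s)=\frac{d}{ds}\int_{U_0}^s\frac{k(V)\,dV}{\sqrt{s-V}}
=\int_{V_0}^s\frac{k'(V)\,dV}{\sqrt{s-V}}+S(s).
\label{abel}
\end{equation}
The second form holds if $k$ is Lipschitz on $[V_0,s]$. The function $S$
depends only on $k|_{[U_0,V_0]}$ and is smooth for all $s>V_0$.

Let $\tau$ be the proper time of the wall, and let a dot denote
$d/d\tau$. Let $R$, $\Psi$, $\gamma_\pm$, $U_\pm$, $V_\pm$, $P_w^\pm$
and $Q_w^\pm$ be the values of $r$, $\psi$, $\gamma$, $U$, $V$, $P$ and
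$Q$ on its two sides. Define
\begin{equation}
p_\pm=\dot V_\pm/R,\quad q_\pm=\dot U_\pm/R,\quad
x_\pm=\sqrt R\,p_\pm P_w^\pm,\quad y_\pm=\sqrt R\,q_\pm Q_w^\pm .
\end{equation}
The $p_\pm$ and $q_\pm$ are positive, and
\begin{gather}
\dot R=R(p_\pm-q_\pm),\qquad \dot\Psi=x_\pm+y_\pm,\qquad
\dot\gamma_\pm=\frac{x_\pm^2}{p_\pm}-\frac{y_\pm^2}{q_\pm},\label{kin}\\
4R^2p_\pm q_\pm=e^{2(\Psi-\gamma_\pm)} .\label{norm}
\end{gather}
The outward normal derivative is
$D_\perp=\dot V\partial_V-\dot U\partial_U$. Israel's conditions
\cite{Israel} read $[K^a_b]=-\lambda h^a_b$, where $[A]=A_+-A_-$. Their
$zz$ and $\phi\phi$ components are $[D_\perp\psi]=-\lambda$ and
$[D_\perp r]=-2\lambda R$. Together with the continuity of $r$ and
$\psi$, these say
\begin{equation}
p_+=p_--\lambda,\quad q_+=q_--\lambda,\quad
x_+=x_--\frac\lambda2,\quad y_+=y_-+\frac\lambda2 .
\label{jump}
\end{equation}
Thus $\dot p$, $\dot q$ and
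\begin{equation}
\alpha=x_\pm-\tfrac12p_\pm,\qquad \beta=y_\pm+\tfrac12q_\pm
\end{equation}
are the same on both sides.

To treat the $\tau\tau$ component, put
$A_p=\dot p+\frac32p_+p_-+2\alpha^2$ and
$A_q=\dot q-\frac32q_+q_--2\beta^2$. Equations~(\ref{dgamma}),
(\ref{kin}) and (\ref{jump}) give
\begin{gather}
\frac{d}{d\tau}\ln\!\left(4R^2p_\pm q_\pm e^{2(\gamma_\pm-\Psi)}\right)
=\frac{A_p}{p_\pm}+\frac{A_q}{q_\pm},\label{id1}\\
K^\tau_{\tau\pm}=D_\perp(\gamma-\psi)
+\frac12\Big(\frac{\dot p}{p_\pm}-\frac{\dot q}{q_\pm}\Big)
=\frac12\Big(\frac{A_p}{p_\pm}-\frac{A_q}{q_\pm}\Big)
-p_\pm-q_\pm\mp\frac32\lambda .
\end{gather}
By Eq.~(\ref{norm}), the expression (\ref{id1}) vanishes. Therefore
$[K^\tau_\tau]=-\lambda+A_p[1/p]$. Since $[1/p]\ne0$, the last junction
condition is $A_p=A_q=0$:
\begin{equation}
\dot p=-\tfrac32p_+p_--2\alpha^2,\qquad
\dot q=\tfrac32q_+q_-+2\beta^2 .
\label{riccati}
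\end{equation}
Conversely, these equations propagate Eq.~(\ref{norm}) from $\tau=0$.

We call initial data at $\tau=0$ {\it regular} if the following hold.
The wall has radius $R_0>0$, and $p_+,q_+>0$. On slices of constant $t$,
the functions $\psi$ and $\partial_t\psi$ are smooth on the closed disc
$r\le R_0$ and on $r\ge R_0$. For large $r$ they have the static
Levi-Civita form $\psi=-\kappa\ln r+{\rm const}$, with any $\kappa$.
Finally, $\psi$ is continuous, $\gamma$ obeys Eq.~(\ref{dgamma}) and
vanishes on the axis, and Eqs.~(\ref{norm}) and (\ref{jump}) hold.

We impose no higher compatibility conditions at the wall, because the
data of Ref.~\cite{Nakamura} violate them. Accordingly, a {\it solution}
has a $C^2$ wall, a field $\psi$ that is $C^1$ on each side, and an axis
value $f\in C^1$. Appendix~\ref{app:local} proves local existence and
uniqueness in this class. It also shows that $P$ is locally Lipschitz on
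each side, away from the axis.

\section{Collapse of the wall}
\label{sec:collapse}

Let $[0,\tau_*)$ be the maximal interval of existence for regular data.
We show that
\begin{equation}
\tau_*\le\frac{2}{3\lambda}\ln\frac{q_-(0)}{q_+(0)},\qquad
\lim_{\tau\to\tau_*}R=0 .
\label{life}
\end{equation}

By Eq.~(\ref{riccati}), $p_\pm$ decrease and $q_\pm$ increase. Hence
$\ln R$ is strictly concave: no incident wave can make $R$ bounce or
oscillate. Moreover, the positive quantity $\ln(q_-/q_+)$ has derivative
$-\lambda\dot q/(q_+q_-)\le-3\lambda/2$. This proves the bound on
$\tau_*$. It follows that $R$ and $V_\pm$ are bounded and have limits at
$\tau_*$.

Next, all four fluxes through the wall are finite:
\begin{equation}
\int(P_w^\pm)^2dV_\pm=\int_0^{\tau_*}\frac{x_\pm^2}{p_\pm}d\tau<\infty,
\qquad
\int(Q_w^\pm)^2dU_\pm=\int_0^{\tau_*}\frac{y_\pm^2}{q_\pm}d\tau<\infty .
\label{flux}
\end{equation}
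We take them in turn. The equation for $p$ gives
$\int\alpha^2d\tau\le p_+(0)/2$, and $p_->\lambda$, so $x_-^2/p_-$ is
integrable. Then $\gamma_-\ge0$ and Eq.~(\ref{kin}) show that
$y_-^2/q_-$ is integrable. So is $y_+^2/q_+$, because $q_-/q_+$ and
$1/q_+$ decrease. Finally, $\gamma$ decreases along ingoing rays, so
$\gamma_+$ is bounded above by the initial values of $\gamma$ on a
bounded interval. Hence $x_+^2/p_+$ is integrable.

Consequently $\gamma_\pm$ have finite limits. The derivative of
$\ln p_+$ is $-\frac32p_--2\alpha^2/p_+$, which is now integrable, so
\begin{equation}
p_*:=\lim_{\tau\to\tau_*}p_->\lambda .
\end{equation}
Also $\int_0^\tau q_-d\tau=\ln(R_0/R)+\int_0^\tau p_-d\tau$. The Schwarz
inequality applied to $\dot\Psi=x_-+y_-$ therefore gives
\begin{equation}
|\Psi|\le C\big(1+|\ln(R/R_0)|\big)^{1/2}.
\label{psibound}
\end{equation}

Suppose that $R\to R_*>0$. Then $q_\pm$ are bounded, by
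Eqs.~(\ref{norm}) and (\ref{psibound}). From the wall point $\tau$, draw
the ingoing ray in ${\cal M}_-$ and the outgoing ray in ${\cal M}_+$,
each until $r$ has changed by $R_*/4$. On the first ray, compute $Q$ by
integrating Eq.~(\ref{wave}) from a fixed ray $V=V_-(\tau_0)$, with
$\tau_0$ near $\tau_*$. On the second, compute $P$ by integrating from
the initial surface. Along these paths $r\ge R_*/2$, and
Eq.~(\ref{dgamma}) gives $\int P^2dV\le\gamma_-(\tau)$ and
$\int Q^2dU\le C-\gamma_+(\tau)$, respectively. By the Schwarz
inequality, $Q$ and $P$ on the two rays are bounded uniformly as
$\tau\to\tau_*$. Appendix~\ref{app:local} then continues the solution
for a time independent of $\tau$, contradicting maximality. This proves
Eq.~(\ref{life}).

\section{The final burst of Einstein-Rosen waves}
\label{sec:burst}

We now show that, for all regular data, $\Psi$ has a finite limit
$\Psi_*$ and
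\begin{equation}
L(u)\simeq\frac{\lambda^2}{16G}
\left(\frac{3e^{-\Psi_*}}{p_*^2}\right)^{2/3}(u_*-u)^{-1/3}
\qquad(u\to u_*).
\label{burst}
\end{equation}

Shift $t$ on each side so that the wall ends at $U_\pm=V_\pm=0$. The
solution then exists for $V<0$ in ${\cal M}_-$ and for $U<0$ in
${\cal M}_+$. Equations~(\ref{norm}) and (\ref{psibound}), together with
$dV_\pm/dR=p_\pm/(p_\pm-q_\pm)$, give the rough rates
\begin{equation}
q_\pm=R^{-2+o(1)},\qquad |V_\pm|=R^{3+o(1)},\qquad |U_\pm|\simeq R .
\label{rough}
\end{equation}
We follow the wave as it leaves the wall inward, is reflected at the
axis, and escapes.

\subsection{The ingoing wave}

Choose $\tau_0$ with $\int_{\tau_0}^{\tau_*}p_-d\tau\le1$. In the
$(U,V)$ plane of ${\cal M}_\pm$, let $W_\pm$ be the region outside the
wall with $U\ge U_\pm(\tau_0)$ and $V<0$. In $W_+$ we use the physical
field. In $W_-$ we use the auxiliary continuation of the interior field
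given by Eq.~(\ref{poisson}).

Let $K=1/(2r)$ in $W_\pm$ and $K=0$ elsewhere. In either region,
\begin{equation}
P=P_w(V)+\int_{U'>U}KQ\,dU',\qquad Q=Q_w(U)+\int_{V'<V}KP\,dV' .
\label{volterra}
\end{equation}
The kernel satisfies $\iint K^2dUdV\le\frac14\int dV_\pm/R\le\frac14$.
Hence this system is a contraction in the norms
$\|P\|=\sup_U\|P\|_{L^2(dV)}$ and $\|Q\|=\sup_V\|Q\|_{L^2(dU)}$. Applying
this for $V\le-\epsilon$ and letting $\epsilon\to0$, we get
\begin{equation}
\|P\|+\|Q\|\le2\big(\|P_w\|_{L^2}+\|Q_w\|_{L^2}\big)<\infty .
\label{l2}
\end{equation}

Let $J_\pm(\tau)=\int KQ\,dU$ along the ray $V=V_\pm(\tau)$. Then
$h_\pm=P_w^\pm+J_\pm$ is the value of $P$ where this ray meets
$U=U_\pm(\tau_0)$. The Schwarz inequality and Eq.~(\ref{jump}) give
\begin{equation}
|J_\pm|\le\frac{\|Q\|}{2\sqrt R},\qquad
h_-=\frac{\lambda}{2p_-\sqrt R}+\frac{p_+}{p_-}(h_+-J_+)+J_- .
\label{h}
\end{equation}
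The function $h_+$ is Lipschitz up to $\tau_*$, since it is evaluated on
a fixed outgoing ray in ${\cal M}_+$. Therefore $P=O(R^{-1/2})$ on the
ray $V=V_\pm(\tau)$ in $W_\pm$. In particular $x_\pm$ and $\dot p$ are
bounded. Differentiating $J_\pm$,
\begin{equation}
\dot J_\pm=\frac12q_\pm Q_w^\pm
+Rp_\pm\int\Big(\frac{P}{4r^2}-\frac{Q}{2r^2}\Big)dU
=\frac12q_\pm Q_w^\pm+O(R^{-1/2}).
\label{Jdot}
\end{equation}
By Eq.~(\ref{jump}),
\begin{equation}
q_+Q_w^+=q_-Q_w^-+\frac{\lambda}{2\sqrt R}.
\label{Qjump}
\end{equation}
Now take $U_0=U_-(\tau_0)$ and $V_0=V_-(\tau_0)$ in Eq.~(\ref{abel}), so
that $k=\sqrt{V-U_0}\,h_-$. Differentiating Eq.~(\ref{h}) and dividing
by $\dot V_-=Rp_-$, we obtain
\begin{equation}
k'(V)=\sqrt{V-U_0}\,\frac{\lambda q_-}{4p_-^2R^{3/2}}
\big(1+2\sqrt R\,Q_w^-\big)+O(R^{-3/2}).
\label{kprime}
\end{equation}

\subsection{Reflection at the axis}

The term $\sqrt R\,Q_w^-$ in Eq.~(\ref{kprime}) is the feedback of the
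reflected wave. To show that it vanishes in the limit, put
$M(\tau)=1+\sup_{[\tau_0,\tau]}\sqrt R\,|Q_w^-|$. By Eq.~(\ref{rough}),
$q_-R^{-3/2}=|V|^{-7/6+o(1)}$. Thus $|k'|\le CM|V|^{-5/4}$ for
$V_0\le V\le V_-(\tau)$, with $C$ independent of $\tau$.

Equation~(\ref{abel}) then gives $|f'(s)|\le CM|s|^{-3/4}$ for
$s\le V_-(\tau)$. (For $s\le V_0/2$, $f'$ is simply bounded.) Since
$|s|\ge V-s$, Eq.~(\ref{poisson}) yields
\begin{equation}
|Q|\le CMr^{-1/4}\qquad\text{for }V\le V_-(\tau).
\label{Qin}
\end{equation}
On the wall this says $\sqrt R\,|Q_w^-|\le CMR^{1/4}$. The factor
$CR^{1/4}$ is eventually smaller than $1/2$. Hence $M$ is bounded and
$\sqrt R\,Q_w^-\to0$.

It follows that $f'$ is integrable, so $\Psi\to\Psi_*=f(0)$.
Equation~(\ref{Qin}) also gives $\gamma_-=\int Q^2dU=O(R^{1/2})$, where
the integral runs along the ingoing ray from the wall to the axis. With
$c=e^{2\Psi_*}/(4p_*)$, Eq.~(\ref{norm}) now sharpens the rough rates to
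\begin{equation}
q_\pm\simeq\frac{c}{R^2},\qquad R^2\simeq2c(\tau_*-\tau),\qquad
|V_-|\simeq\frac{p_*R^3}{3c},\qquad
e^{-2\gamma_+}\to1-\frac\lambda{p_*}.
\label{sharp}
\end{equation}
The wall thus arrives at the axis with finite, positive C-energy.

Equation~(\ref{kprime}) becomes
\begin{equation}
k'\simeq\frac H6\,|U_0|^{1/2}|V|^{-7/6},\qquad
H=\frac{\lambda}{2p_*}\Big(\frac{p_*}{3c}\Big)^{1/6}.
\end{equation}
Rescaling the integration variable in Eq.~(\ref{abel}) and using
dominated convergence, we find
$f'\simeq\frac H6B(\frac12,\frac23)|s|^{-2/3}$. In the same way,
Eq.~(\ref{poisson}) with $|V_-|/R\to0$ gives
\begin{equation}
Q_w^-\simeq Q_0R^{-1/6},\qquad
Q_0=\frac{H}{6\pi}B(\tfrac12,\tfrac23)B(\tfrac56,\tfrac12)
=H\,\frac{\Gamma(\frac23)\Gamma(\frac56)}{\Gamma(\frac16)\Gamma(\frac43)} .
\end{equation}

\subsection{The wave at infinity}

Equation~(\ref{Qjump}) shows that $Q_w^+\simeq Q_w^-$. In $W_+$,
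Eq.~(\ref{volterra}) gives $|Q-Q_w^+|\le\|P\|\,|V_+|^{1/2}/(2R)\to0$,
where the wall quantities are taken at the same $U$. Therefore, in the
exterior,
\begin{equation}
Q(U,0)\simeq Q_0|U|^{-1/6}.
\label{Qray}
\end{equation}
Appendix~\ref{app:prop} shows that this implies
\begin{equation}
Q(U,V)=Q_0|U|^{-1/6}
\left\{{}_2F_1\big(-\tfrac12,\tfrac12;\tfrac16;V/r\big)+o(1)\right\}
\qquad(U\to0),
\label{profile}
\end{equation}
uniformly in $V\ge0$. By Gauss's formula the hypergeometric function
tends to $\Gamma(\frac16)^2/\{\Gamma(\frac23)\Gamma(-\frac13)\}$ as
$V/r\to1$. Hence
\begin{equation}
N\simeq H\frac{\Gamma(\frac16)\Gamma(\frac56)}
{\Gamma(-\frac13)\Gamma(\frac43)}|U|^{-1/6}=-\sqrt3\,H|U|^{-1/6}.
\label{news}
\end{equation}
Substituting this and $|U|=(u_*-u)/2$ into Eq.~(\ref{lum}) proves
Eq.~(\ref{burst}).

The asymptotic form (\ref{news}) also holds for $Q$ on each fixed
ingoing ray $V>0$. On such a ray $\psi$ and $\gamma$ have finite limits,
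so $U=0$ lies at finite affine distance. The tidal curvature in the
parallel propagated $z$ direction is
$-e^{-\psi}(e^\psi)''=-(\psi''+\psi'^2)$, where primes denote affine
derivatives. Its integral along the ray diverges like $|U|^{-1/6}$. Thus
$U=0$ is a curvature singularity at every radius, although the metric is
continuous up to it.

\section{Total energy radiated by a wall released from rest}
\label{sec:energy}

We turn to the momentarily static, radiation free data of
Ref.~\cite{Nakamura}. The interior has $\psi=\gamma=0$, and the exterior
has
\begin{equation}
\psi=-\kappa\ln\frac r{R_0},\qquad
\gamma=\ln(1+2\kappa)+\kappa^2\ln\frac r{R_0},
\label{static}
\end{equation}
with $\kappa$ as in Eq.~(\ref{main}). Writing $p_0=p_+(0)=q_+(0)$, we
have $\lambda=2\kappa p_0$ and $p_-(0)=q_-(0)=(1+2\kappa)p_0=1/(2R_0)$.
The exterior remains static for $U\le U_1:=U_+(0)$.

\subsection{An exact formula for the energy}

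Put $U=U_1e^{-\theta}$ and $g(\theta)=|U|^{1/2}Q(U,0)$. Let
$\hat g(a)=\int_0^\infty e^{-a\theta}g\,d\theta$.
Appendix~\ref{app:prop} proves
\begin{equation}
4GE=\frac1{2\pi}\int_{-\infty}^\infty\tanh^2(\pi\omega)
\Big|\hat g(i\omega)-\frac{\kappa}{i\omega}\Big|^2d\omega .
\label{plancherel}
\end{equation}
We draw two consequences in terms of
$\|g\|_2^2=\int_0^\infty g^2d\theta$.

First, summing residues gives
$\int_{-\infty}^\infty s^{-2}\tanh^2s\,ds=28\zeta(3)/\pi^2$. The
triangle inequality in Eq.~(\ref{plancherel}) then gives
\begin{equation}
\Big|\sqrt{4GE}-\frac{\sqrt{14\zeta(3)}}{\pi}\,\kappa\Big|\le\|g\|_2 .
\label{triangle}
\end{equation}

Second, define $w(\theta)$ by $w+\pi w'=g$ and $w(0)=\kappa$. The
Laplace transform of $w'$ is $a(\hat g-\kappa/a)/(1+\pi a)$. Since
$\tanh^2s\ge s^2/(1+s^2)$, we have $4GE\ge\pi^2\|w'\|_2^2$. Also
$\|g\|_2^2=\|w\|_2^2+\pi^2\|w'\|_2^2-\pi\kappa^2$ and
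$\kappa^2\le2\|w\|_2\|w'\|_2$. Hence
\begin{equation}
4GE\ge\frac{\pi^2\kappa^4}{4(\|g\|_2^2+\pi\kappa^2)} .
\label{lower}
\end{equation}

\subsection{Bounds for arbitrary tension}

Let $r_1(\tau)=V_+(\tau)-U_1$, so that $r_1\ge R_0\ge R$. By
Eqs.~(\ref{dgamma}) and (\ref{static}), the integral of $Q^2$ along the
ray $V=V_+(\tau)$, from $U_1$ to the wall, is
\begin{equation}
F(\tau)=\ln(1+2\kappa)+\kappa^2\ln\frac{r_1}{R_0}-\gamma_+(\tau)\ge0 .
\label{F}
\end{equation}
Put $\bar F=\sup F$. Fatou's lemma gives $\|g\|_2^2\le\bar F$.

Equation~(\ref{life}) gives $\tau_*\le2/(3p_0)$. The equation for $p$
gives $\int p_+d\tau\le\frac23\ln(p_-(0)/\lambda)$. Thus
\begin{equation}
\ln\frac{r_1}{R_0}\le\int_0^{\tau_*}p_+d\tau
\le\min\Big(\frac23,\frac1{3\kappa}\Big).
\label{I}
\end{equation}
By Eq.~(\ref{norm}), $\gamma_+\ge\gamma_-\ge0$. Our first bound follows:
\begin{equation}
\bar F\le\ln(1+2\kappa)+\kappa/3 .
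\label{F1}
\end{equation}

For small $\kappa$ we need a quadratic bound. From $F\ge0$ and
Eqs.~(\ref{sharp}) and (\ref{I}),
\begin{equation}
\frac\lambda{p_*}\le1-\frac{e^{-4\kappa^2/3}}{(1+2\kappa)^2}
\le\frac{4\kappa}{1+2\kappa},
\qquad\text{that is,}\qquad p_*\ge\tfrac12p_-(0).
\label{pstar}
\end{equation}
On $U=U_1$ we have $P=-\kappa/\sqrt{r_1}$. With $J_+$ defined from
$\tau_0=0$, it follows that
\begin{equation}
x_-=\kappa p_0-\kappa p_+\sqrt{R/r_1}-p_+\sqrt R\,J_+,\qquad
|x_-|\le\kappa p_0+\tfrac12p_+\sqrt{\bar F}.
\label{xminus}
\end{equation}

In the rest of this subsection, norms are in $L^2(0,\tau_*)$. Since
$\gamma_-(0)=0\le\gamma_-$, we have
$\|y_-/\sqrt{q_-}\|\le\|x_-/\sqrt{p_-}\|$. Monotonicity gives
$q_-/q_+\le1+2\kappa\le p_-/p_+$. Using
Eqs.~(\ref{I}), (\ref{pstar}) and (\ref{xminus}), we obtain
\begin{equation}
\Big\|\frac{y_-}{\sqrt{q_+}}\Big\|
\le\sqrt{1+2\kappa}\,\Big\|\frac{x_-}{\sqrt{p_-}}\Big\|
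\le\kappa\sqrt{2p_0\tau_*}+\frac12\Big(\bar F\!\int p_+d\tau\Big)^{1/2}
\le\frac{2\kappa}{\sqrt3}+\sqrt{\frac{\bar F}6}.
\end{equation}
Further, $\dot q\ge\frac32q_+^2$ implies $\int d\tau/q_+\le1/(3p_0^2)$.
Since $y_+=y_-+\kappa p_0$, we conclude that
$\|y_+/\sqrt{q_+}\|\le\sqrt3\,\kappa+\sqrt{\bar F/6}$.
Equations~(\ref{kin}) and (\ref{F}) now give
\begin{equation}
\bar F\le\frac23\kappa^2+\Big(\sqrt3\,\kappa+\sqrt{\bar F/6}\Big)^2,
\qquad\text{and hence}\qquad \bar F\le10\kappa^2 .
\label{F2}
\end{equation}
Inserting this in Eqs.~(\ref{triangle}) and (\ref{lower}) proves
Eq.~(\ref{main}):
\begin{equation}
\frac1{22}<\frac{\pi^2}{16(10+\pi)}\le\frac{GE}{\kappa^2}
\le\frac14\Big(\frac{\sqrt{14\zeta(3)}}\pi+\sqrt{10}\Big)^2<5 .
\end{equation}

\subsection{Strong and weak gravity limits}

In the strong gravity limit $\lambda R_0\to1/2$ we have
$\kappa\to\infty$. Equations~(\ref{triangle}) and (\ref{F1}) give
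\begin{equation}
E=\frac{7\zeta(3)}{2\pi^2}\,\frac{\kappa^2}{G}
\left\{1+O(\kappa^{-1/2})\right\}.
\label{strong}
\end{equation}

In the weak gravity limit $\kappa\to0$, Appendix~\ref{app:test} proves
that
\begin{equation}
R^2=R_0^2-\tau^2+O(\kappa R_0^2),\quad \Psi=O(\kappa),\quad
\frac{\tau_*}{R_0}=1+O(\kappa),\quad 4R_0p_*=1+O(\kappa),
\label{weak}
\end{equation}
uniformly over the whole life of the wall. The coefficient of
$(u_*-u)^{-1/3}$ in Eq.~(\ref{burst}) is then
$4\pi^2G\sigma^2(6R_0^2)^{2/3}\{1+O(\kappa)\}$.

The same appendix shows that $N/\kappa$ converges in $L^2$ to the
waveform of the test wall in linearized gravity. Use units $R_0=1$ and
put the initial surface at $t=0$. The test wall has radius
${\cal R}(t)=\cos t$ for $0\le t\le\pi/2$; set ${\cal R}=1$ for $t<0$.
Then
\begin{equation}
\lim_{\kappa\to0}\frac{GE}{\kappa^2}
=\frac14\int_{-1}^{\pi/2}\Big(\int_{-1}^u
\frac{\mu'(s)\,ds}{\sqrt{u-s}}\Big)^2du,\qquad
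\mu(s)=\frac1\pi\int_{|t-s|<{\cal R}(t)}
\frac{{\cal R}(t)^2\,dt}{\sqrt{{\cal R}(t)^2-(t-s)^2}} .
\label{testenergy}
\end{equation}

\section{Summary and discussion}
\label{sec:summary}

A regular cylindrical Nambu-Goto wall with an open exterior always
collapses and always radiates. The initial data affect the leading term
of the final burst only through its amplitude. In particular, no choice
of waves inside the wall can keep the exterior static. For open
exteriors this strengthens the result of Ref.~\cite{Nakamura} on
waveless spacetimes, where both sides were assumed static.

The extrapolated luminosity of Ref.~\cite{Nakamura} is
$2\pi^2G\sigma^2R_0$. Over a time $R_0$ it gives
$E\sim(\lambda R_0)^2/(8G)$. Equation~(\ref{main}) proves that this
scaling is correct for weak gravity. In general it must be multiplied by
$(1-2\lambda R_0)^{-2}$. The instantaneous luminosity, on the other
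hand, exceeds the quadrupole estimate without bound at every tension.

In the strong gravity limit, $E$ is much larger than the initial
C-energy $\ln(1+2\kappa)/(4G)$ of the wall. The excess comes from the
Levi-Civita field. A release of energy from this field was also found in
the dust collapse of Ref.~\cite{NHKM}.

The singular front $u=u_*$ is a weak, classical example of what Hawking
and Stewart called a thunderbolt \cite{HS}. Singular null fronts are
known in exact self-similar ER solutions \cite{NHKM,HNN}. Here one forms
from all regular data.

Our results assume an infinitely thin wall and exact cylindrical
symmetry with one polarization. We expect a finite thickness to cut off
the burst. We have not treated the spatially closed data of
Ref.~\cite{Nakamura}, or extensions of low regularity beyond $u_*$. The
constants in Eq.~(\ref{main}) are not optimal, and we have not evaluated
the integral (\ref{testenergy}).

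\appendix

\section{Local existence and uniqueness}
\label{app:local}

Suppose that the solution is known for $V\le V_-(\tau_1)$ in
${\cal M}_-$ and for $U\le U_+(\tau_1)$ in ${\cal M}_+$. For $\tau_1=0$
this follows from the linear Cauchy problem on each side. Label the rays
that arrive at the wall by $\xi=U-U_-(\tau_1)$ in ${\cal M}_-$ and by
$\eta=V-V_+(\tau_1)$ in ${\cal M}_+$. Keep each label after its ray
crosses the wall. We first solve in the square $0\le\xi,\eta\le\delta$.

In these coordinates
\begin{equation}
(r_\xi,r_\eta)=(-1,\,p_-/p_+)\ \text{inside},\qquad
(r_\xi,r_\eta)=(-q_+/q_-,\,1)\ \text{outside},
\end{equation}
where each ratio is evaluated at the point where its ray crosses the
wall. Put $\chi=\psi-\frac12\ln r$, $X=\sqrt r\,\chi_\eta$ and
$Y=\sqrt r\,\chi_\xi$. On the wall $\alpha=\dot\eta\chi_\eta$ and
$\beta=\dot\xi\chi_\xi$. The conditions on $x_\pm$ and $y_\pm$ in
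Eq.~(\ref{jump}) therefore say that $X$ and $Y$ are continuous. The
equations become
\begin{gather}
X_\xi=-\frac{r_\eta}{2r}Y,\qquad Y_\eta=-\frac{r_\xi}{2r}X,\label{XY}\\
\dot\xi=Rq_-,\quad\dot\eta=Rp_+,\quad\dot R=R(p_--q_-),\nonumber\\
\frac d{d\tau}\Big(\ln p_++2\int_0^\eta X_w^2d\eta'\Big)=-\frac32p_-,
\qquad
\frac d{d\tau}\Big(\ln q_--2\int_0^\xi Y_w^2d\xi'\Big)=\frac32q_+ .
\label{ode}
\end{gather}
Here $X_w(\eta)$ and $Y_w(\xi)$ are the values on the wall. The data are
$X=P-1/(2\sqrt r)$ on $\xi=0$ and $Y=Q+1/(2\sqrt r)$ on $\eta=0$. Let
$D$ bound them.

Take continuous trial functions $X_w,Y_w$ on $[0,\delta]$, bounded by
$D+1$, and extend them as constants. Regard $\xi$, $\eta$, $R$ and the
two bracketed expressions as the unknowns in Eq.~(\ref{ode}). This is a
Lipschitz system of ordinary differential equations. Solve it until both
$\xi$ and $\eta$ exceed $\delta$, which takes a time $O(\delta)$. Next
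solve Eq.~(\ref{XY}), a linear Volterra system with bounded
coefficients. Its solution is continuous and differs from the data by
$O(\delta)$. Define new $X_w,Y_w$ as its values on the wall, or on the
edge of the square for a ray that reaches the edge first.

Change the trial functions by $\Delta$ in the supremum norm. The
integrals in Eq.~(\ref{ode}) change by $O(\delta\Delta)$. So do $R$,
$p_\pm$, $q_\pm$ and the position of the wall. The coefficients in
Eq.~(\ref{XY}) then change by $O(\delta\Delta)$ in $L^1$ along each ray,
and $X,Y$ change by $O(\delta\Delta)$ uniformly. The same holds for
their wall values, because $X$ is Lipschitz in $\xi$ and $Y$ in $\eta$.
For small $\delta$ the map is thus a contraction. The resulting time of
existence depends only on upper bounds for $D$, $R$, $1/R$, $p_-$,
$q_-$, $1/p_+$ and $1/q_+$ at $\tau_1$.

The field $P$ is locally Lipschitz on each side, away from the axis.
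Indeed, it is obtained from smooth initial values by integrating
$-Q/(2r)$ along ingoing rays. The integrand is $C^1$ in $V$, and the
relation between $P_w^-$ and $P_w^+$ has $C^1$ coefficients.

It remains to extend the solution beyond the square. Take $\tau_2$
slightly larger than $\tau_1$. In the exterior, the extension to
$U\le U_+(\tau_2)$ is a linear Goursat problem with $r>0$. In the
interior, $k$ is now known on the ray $U=U_-(\tau_2)$ from the axis to
the wall. Equation~(\ref{abel}) extends $f$, uniquely and as a $C^1$
function, up to $V_-(\tau_2)$. By uniqueness for the Goursat problem,
the field (\ref{poisson}) agrees with the solution in the interior part
of the square. Finally, Eq.~(\ref{dgamma}) determines $\gamma$.

\section{Propagation to infinity}
\label{app:prop}

\subsection{A weighted estimate}

Fix any $U_1<0$ and $0<b<1$. Consider Eq.~(\ref{wave}) for $U_1\le U<0$
and $V\ge0$. We claim that
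\begin{equation}
|Q(U,0)|\le A|U|^{-b},\quad |P(U_1,V)|\le Ar^{-b}
\quad\Longrightarrow\quad
|Q|\le C_bA|U|^{-b},\quad |P|\le C_bAr^{-b}.
\label{weighted}
\end{equation}
Work first on $U\le-\epsilon$. Let $m(\rho)$ be the supremum of
$|U|^b|Q|$ over $V\le\rho|U|$. Since
$\int_{|U|}^\infty s^{-b}(s+V)^{-1}ds\le C_br^{-b}$, the equation for
$P$ gives $|P|\le\{A+C_b\,m(V/|U|)\}r^{-b}$. The equation for $Q$ then
gives
\begin{equation}
m(\rho)\le A+\int_0^\rho
\frac{A+C_b\,m(\rho')}{2(1+\rho')^{1+b}}\,d\rho' .
\end{equation}
Gronwall's inequality proves the claim, with constants independent of
$\epsilon$.

In particular $\partial_VQ=O(r^{-1-b})$, so the limit $N$ exists. For
regular data, $P=O(r^{-1/2})$ on every outgoing ray in ${\cal M}_+$. To
see this, translate $t$ and apply Eq.~(\ref{weighted}) with $b=1/2$,
starting from a ray in the static region.

\subsection{Profile of the burst}

Let $Z=V/r$ and $\Phi(Z)={}_2F_1(-\frac12,\frac12;b;Z)$. This function
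obeys $Z(1-Z)\Phi''+(b-Z)\Phi'+\Phi/4=0$. It follows that
\begin{equation}
Q_b=|U|^{-b}\Phi,\qquad
P_b=2|U|^{-b}(1-Z)\Phi'
=-\frac{r^{-b}}{2b}\,{}_2F_1\big(b+\tfrac12,b-\tfrac12;b+1;Z\big)
\end{equation}
solve Eq.~(\ref{wave}). Both hypergeometric functions are continuous on
$[0,1]$.

Subtract $Q_0(P_{1/6},Q_{1/6})$ from the exterior solution. The
remainder has $P(U_1,V)=O(r^{-1/6})$. By Eq.~(\ref{Qray}), for any
$\epsilon>0$ its $Q(U,0)$ is the sum of a term bounded by
$\epsilon|U|^{-1/6}$ and a bounded term. Apply Eq.~(\ref{weighted}) with
$b=1/6$ to the first term, and with $b=1/12$ to the rest of the data.
The remainder satisfies
$|Q|\le C\epsilon|U|^{-1/6}+C_\epsilon|U|^{-1/12}$ for all $V\ge0$. This
proves Eq.~(\ref{profile}).

\subsection{The energy formula}

For the data of Sec.~\ref{sec:energy}, subtract the static solution and
put $\tilde P=P+\kappa/\sqrt r$ and $\tilde Q=Q-\kappa/\sqrt r$. Both
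vanish on $U=U_1$. The retarded fields of line sources,
\begin{equation}
\tilde Q=\frac1{\sqrt r}\int_{U_1}^U\nu(s)\sqrt{\frac{V-s}{U-s}}\,ds,
\qquad
\tilde P=-\frac1{\sqrt r}\int_{U_1}^U\nu(s)\sqrt{\frac{U-s}{V-s}}\,ds,
\label{line}
\end{equation}
are solutions of this kind. For them
\begin{equation}
g-\kappa=\int_{U_1}^U\frac{|s|^{1/2}\nu\,ds}{\sqrt{U-s}},\qquad
N=\int_{U_1}^U\frac{\nu\,ds}{\sqrt{U-s}} .
\end{equation}
If $g-\kappa$ is smooth with compact support in $(U_1,0)$, Abel
inversion supplies such a $\nu$, with $|s|^{1/2}\nu$ bounded. Put
$n(\theta)=|U|^{1/2}N$. The identity
$\int_s^0|U|^{a-1}(U-s)^{-1/2}dU=B(a,\frac12)|s|^{a-1/2}$ gives, for
${\rm Re}\,a>0$,
\begin{equation}
\hat n(a)=\frac{\Gamma(a+\frac12)^2}{\Gamma(a)\Gamma(a+1)}
\Big(\hat g(a)-\frac\kappa a\Big).
\label{mellin}
\end{equation}

The actual $g-\kappa$ is continuous, bounded and zero at $U_1$. It is
therefore a limit of such smooth functions in the norm
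$\sup|U|^\epsilon|\cdot|$. Equation~(\ref{weighted}) with
$b=\frac12+\epsilon$ and small $\epsilon<{\rm Re}\,a$ extends
Eq.~(\ref{mellin}) to it. By Eqs.~(\ref{Qray}) and (\ref{news}), $g$ and
$n$ are $O(e^{-\theta/3})$, so we may let $a\to i\omega$. The modulus of
the ratio of $\Gamma$ functions is then $|\tanh\pi\omega|$. Since
$4GE=\int_0^\infty n^2d\theta$, Plancherel's theorem gives
Eq.~(\ref{plancherel}).

\section{The test wall limit}
\label{app:test}

Set $R_0=1$ and let $\kappa$ be small. In this appendix all constants
are independent of $\kappa$. By Sec.~\ref{sec:energy}, $x_\pm$ and
$\|y_\pm/\sqrt{q_\pm}\|$ are $O(\kappa)$, $\gamma_-=O(\kappa^2)$, and
$p_\pm$ lie between positive constants. Equation~(\ref{riccati}) can be
written
\begin{equation}
\frac d{d\tau}\frac1{p_-}=2+O(\kappa),\qquad
\frac d{d\tau}\frac1{q_-}
=-2+\frac{3\lambda}{2q_-}-\frac{2y_-}{q_-}-\frac{2y_-^2}{q_-^2}.
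\end{equation}
Integration gives $1/p_-=2(1+\tau)+O(\kappa)$ and
$1/q_-=2(1-\tau)+O(\kappa)$. Since $q_-\to\infty$, this proves the
statements on $\tau_*$ and $p_*$ in Eq.~(\ref{weak}).

We may now take $\tau_0=0$ in Sec.~\ref{sec:burst}, so that
$h_+=-\kappa/\sqrt{r_1}$. Equations~(\ref{l2}) and (\ref{h}) give
$|h_-|\le C\kappa R^{-1/2}$. Equations~(\ref{norm}) and (\ref{psibound})
give $q_\pm\ge1/(CR)$. The lifetime bound, started at $\tau$, then gives
$\tau_*-\tau\le CR$, and hence $|V_-|\le CR^2$. Therefore
\begin{equation}
|h_-|\le C\kappa|V|^{-1/4}.
\label{dom}
\end{equation}
On the ray $U=U_0$, $\psi$ vanishes for $V\le V_0=U_0+1$. Inverting the
first formula in Eq.~(\ref{poisson}) thus gives
\begin{equation}
f(s)=\sqrt{s-U_0}\int_{V_0}^s\frac{h_-\,dV}{\sqrt{(V-U_0)(s-V)}}
=O(\kappa).
\end{equation}
So $\Psi=O(\kappa)$, and Eq.~(\ref{norm}) completes the proof of
Eq.~(\ref{weak}).

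To treat the waveform, take any sequence $\kappa\to0$. The trajectories
$(U_\pm,V_\pm)$ converge to that of the test wall, uniformly, and in
$C^1$ on compact subintervals of $0\le\tau<1$. The kernels $K$ converge
in $L^2$, because the rays later than $\tau$ contribute at most
$C(\tau_*-\tau)$ to $\iint K^2$. The error term in Eq.~(\ref{Jdot}) is
now $O(\kappa R^{-1/2})$. Hence $J_\pm/\kappa$ are bounded in $H^1$ on
compact subintervals, and a subsequence converges locally uniformly. By
Eqs.~(\ref{h}) and (\ref{dom}), $h_-/\kappa$ then converges in
$L^2(dV)$. So do $J_\pm/\kappa$, which obey the same bound.

This convergence propagates in three steps. When comparing two
solutions, we first align their initial rays by a dilation, which tends
to the identity.

First, apply the energy identity (\ref{dgamma}) to the difference of two
continued interior fields $\psi/\kappa$. It bounds the $L^2$ norm of the
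difference on every ray by that of the difference of the data
$h_-/\kappa$. Equation~(\ref{volterra}) then shows that $P_w^-/\kappa$
and $Q_w^-/\kappa$ converge in $L^2$.

Second, Eq.~(\ref{jump}) gives the same for $P_w^+/\kappa$ and
$Q_w^+/\kappa$. The contraction (\ref{volterra}) gives convergence in
$W_+$, up to and including the ray $V=0$.

Third, $P/\kappa=-r^{-1/2}$ on $U=U_1$ for every $\kappa$. The energy
identity for differences therefore shows that $Q/\kappa$ converges in
$L^2(dU)$, uniformly in $V\ge0$. Thus $N/\kappa$ converges in $L^2$ to
the waveform $N_1$ of the limit field $\psi_1$.

The field $\psi_1$ is continuous across the test wall, with
$[D_\perp\psi_1]=-1$, and it has the static initial data. Since
$d\tau/dt={\cal R}$, it solves the flat equation
\begin{equation}
\Big(\partial_t^2-\partial_r^2-\frac1r\partial_r\Big)\psi_1
={\cal R}(t)\,\delta\big(r-{\cal R}(t)\big)
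\end{equation}
in the sense of distributions for $t-r<\pi/2$. This linear problem has a
unique solution, so the limit does not depend on the subsequence.

Finally, subtract the static field and Fourier transform in $t$. For
$r>1$, a ring source of radius ${\cal R}$ acts as a line source weighted
by the Bessel function
$J_0(\omega{\cal R})=\pi^{-1}\int_{-\cal R}^{\cal R}
e^{i\omega s}({\cal R}^2-s^2)^{-1/2}ds$.
Hence $\psi_1$ is there the retarded field of a line source of strength
$2\pi\mu(t)$. As in Eq.~(\ref{line}),
$N_1=\sqrt2\int_{-1}^u\mu'(s)(u-s)^{-1/2}ds$. Equation~(\ref{lum}) now
gives Eq.~(\ref{testenergy}).

As a check, $\mu'\simeq-(\sqrt2/\pi)(u+1)^{1/2}$ near $u=-1$. The
limiting luminosity thus starts as $\lambda^2(u+1)^2/(8G)$, which is the
leading term found in Ref.~\cite{Nakamura}.

\end{document}
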